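# A short proof of Jirak's Berry–Esseen theorem for weakly dependent sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jirak proved that stationary causal functions of independent innovations, with $p>2$ moments, satisfy the Berry–Esseen bound at the optimal rate under almost sharp dependence conditions. We give a short proof of the full theorem. After time reversal, the partial sum is close to a martingale whose increments are sums of exactly local terms, and we apply Lindeberg's telescoping to its characteristic function. The only non-elementary tools are Burkholder's inequality and Esseen's smoothing inequality. The proof also removes one of Jirak's two dependence conditions, and weakens the other when $2<p<3$.

## 1. Introduction

Let $(\varepsilon_h)_{h\in\mathbb Z}$ be independent random elements, let $p>2$, and let
$$X_k=g_k(\varepsilon_k,\varepsilon_{k-1},\dots),\qquad k\in\mathbb Z,$$
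be a real, centered, weakly stationary sequence in $L^p$. The measurable functions $g_k$ may depend on $k$. Write $X_k^{(h)}$ for $X_k$ with $\varepsilon_h$ replaced by an independent copy. Wu's dependence coefficients [14] are
$$\delta_l=\sup_k\|X_k-X_k^{(k-l)}\|_p,\qquad l\ge0 .$$
Put $q=\min(p,3)$ and $\alpha=q/2-1\in(0,\frac12]$, and let
$$S_n=\sum_{k=1}^nX_k,\qquad s^2=\sum_{k\in\mathbb Z}\mathbb E X_0X_k,\qquad \Delta_n=\sup_x\big|\mathbb P(S_n\le xs\sqrt n)-\Phi(x)\big| .$$

**Theorem.** *Suppose that*
$$K:=\sum_{l\ge0}(1+l)^b\delta_l<\infty\quad\text{for some } b>\alpha+\frac\alpha p .$$
*Then the series defining $s^2$ converges absolutely. If $s^2>0$, then*
$$\Delta_n\le Cn^{-\alpha}=Cn^{1-(p\wedge3)/2}\qquad\text{for all } n\ge1,$$
*where $C$ depends only on $p,b,K$ and $s$.*

### Previous results

The main theorem of Jirak [10, Theorem 2.3] has the same conclusion. It assumes i.i.d. innovations, stationarity, $s^2>0$, and the two conditions
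$$\sum_{l\ge1}l^b\delta_l<\infty\ \text{ for some } b>B(p):=\frac12+\frac{p\wedge3}{2p}-\frac1p,
\qquad \sum_{l\ge1}l^{\mathfrak a}\delta_l^*<\infty\ \text{ for some }\mathfrak a>0. \tag{J}$$
Here $\delta_l^*$ is defined like $\delta_l$, but with all $\varepsilon_h$, $h\le k-l$, replaced. We have
$$B(p)=\frac12+\frac\alpha p\ge\alpha+\frac\alpha p,\qquad K\le2\|X_0\|_p+2^b\sum_{l\ge1}l^b\delta_l .$$
So the theorem above contains Jirak's, including the dependence of the constant.

The proof in [10] refines that of [9], where $\sum l^2\delta_l<\infty$ is assumed. It passes to an $m$-dependent sum, conditions on alternate blocks of innovations, and carries out a normal approximation under the conditional law. This requires moment and deviation bounds for random conditional variances, as well as ideal-metric and characteristic-function estimates taken or adapted from [9]. The same scheme is applied to random matrix products in [3].

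Recently Jirak [11, Theorem 2.2] obtained the rate $n^{-1/2}$ for $p=3$ under the condition $\sum_l l^{1/2}\sup_{r\ge l}\delta_r<\infty$. The exponent $1/2$ is sharp, and two-sided dependence is allowed. That proof combines a Wasserstein bound obtained by dyadic chaining, concentration inequalities for intervals of random width, and Mattner's convolution inequality.

This newer result does not contain the theorem of [10]. It excludes $p<3$, and its hypothesis does not follow from (J): consider $X_k=\sum_{r\ge0}2^{-5r/4}\varepsilon_{k-2^r}$ with standard normal innovations. For studentized sums, Cai, Lu and Zhang [2] reach the rate $n^{-1/2}$ with $p=3$ and weight $1+l$, using Stein's method and randomized concentration.

### What is new

The main contribution is the proof. It treats all $p>2$ and time-dependent $g_k$ at once. It needs no conditional normal approximation, auxiliary metric, chaining or concentration inequality. It rests on two observations.

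1. In reversed time, the martingale projections of $X_k$ depend on finitely many innovations. As a result, each step of Lindeberg's telescoping equals $\mathbb E[Ve^{itM_{j-1}}]$, where $M_{j-1}$ is the martingale so far, $V$ depends only on recent innovations, and $\mathbb E|V|\le C|t|^q$ (Lemma 2).
2. Integrating out distant innovations makes such an expectation exponentially small, and this needs only integrability of $V$ (Lemma 3). Conditioning serves only to bound a modulus from above, so fluctuations of conditional variances never have to be estimated.

The statement improves on [10] in two ways. The condition on $\delta_l^*$ disappears. For $2<p<3$, the threshold for $b$ drops from $1-1/p$ to $(p-2)(p+1)/(2p)$, which tends to $0$ as $p\downarrow2$. We do not recover the endpoint or two-sided results of [11].

The separate ingredients have precedents. Martingale projections are used in this setting by Hannan [7] and Wu [14], and estimate (5) below is as in Liu, Xiao and Wu [12]. Lindeberg's method with a backward shift of the partial sum is used by Rio [13] and in [4], and with characteristic functions by Jan [8]. Factorizing a characteristic function by conditioning appears in Götze and Hipp [6] and in [9]. Choosing a block length that depends on $t$, and removing the truncation by Markov's inequality, follow [9, 10].

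### Tools and conventions

Constants $C,c>0$ depend only on $p,b,K,s$ and may change from line to line. Intervals of indices consist of integers. We use two classical facts.

* **Burkholder's inequality** [1], combined with Minkowski's inequality: martingale differences $d_j\in L^p$ satisfy
$$\Big\|\sum_jd_j\Big\|_p\le C_p\Big(\sum_j\|d_j\|_p^2\Big)^{1/2}.$$
* **Esseen's inequality** [5, §XVI.3]: for a centered random variable $M$ and $v,\tau>0$,
$$\sup_x\big|\mathbb P(M\le x)-\Phi(x/\sqrt v)\big|\le\int_{-\tau}^{\tau}\big|\mathbb Ee^{itM}-e^{-vt^2/2}\big|\frac{dt}{|t|}+\frac4{\tau\sqrt v}.$$

Since $2<q\le3$, we also have, for real $x$,
$$|e^{ix}-1|\le2|x|^{q-2},\qquad \big|e^{ix}-1-ix+\tfrac{x^2}2\big|\le|x|^q,\qquad \big|e^{-x^2/2}-1+\tfrac{x^2}2\big|\le|x|^q. \tag{1}$$
Finally, $\max(u,w)\le(1+u)(1+w)$ and $\alpha<b$ give
$$\sum_{u,w\ge0}\delta_u\delta_w\max(u,w)^\alpha\le K^2. \tag{2}$$

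## 2. The martingale

Fix $n$ and let $I=\{1,\dots,n\}$. **Reverse time:** for every $k\in\mathbb Z$, rename $X_{n+1-k}$ as $X_k$ and $\varepsilon_{n+1-k}$ as $\varepsilon_k$. This changes neither $S_n$ nor $s^2$. From now on $X_k$ is a function of $\varepsilon_k,\varepsilon_{k+1},\dots$, and resampling $\varepsilon_{k+l}$ changes it by at most $\delta_l$ in $L^p$.

For $A\subset\mathbb Z$, let $E_A$ be the operator that integrates out $(\varepsilon_h)_{h\in A}$, that is, conditional expectation given the other innovations. These operators are contractions of $L^p$, and $E_AE_B=E_{A\cup B}$ by independence. By Jensen's inequality,
$$\|X_k-E_{\{k+l\}}X_k\|_p\le\delta_l. \tag{3}$$

The martingale projections for the filtration $\sigma(\varepsilon_h:h\le j)$ are
$$P_j=E_{(j,\infty)}-E_{[j,\infty)}=E_{(j,\infty)}(1-E_{\{j\}}).$$
They are mutually orthogonal projections in $L^2$. For $l\ge0$ set $Y_{j,l}=P_jX_{j-l}$. Then
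$$Y_{j,l}\text{ is a function of }\varepsilon_{j-l},\dots,\varepsilon_j,\qquad \|Y_{j,l}\|_p\le\delta_l,\qquad X_k=\sum_{l\ge0}Y_{k+l,l}. \tag{4}$$
The first property is the reason for reversing time. The second follows from (3). The third holds in $L^p$ by martingale convergence, since $E_{[k,\infty)}X_k=\mathbb EX_k=0$.

Thus $S_n=\sum_{l\ge0}\sum_{j\in I+l}Y_{j,l}$. We keep only the lags $l<m$, where
$$m=\lceil n^\gamma\rceil,\qquad \gamma=\frac{\alpha+\alpha/p}{b}\in(0,1).$$
For $j\in\mathbb Z$ define
$$\Lambda_j=\{l:\ 0\le l<m,\ j-l\in I\},\qquad D_j=\sum_{l\in\Lambda_j}Y_{j,l},\qquad M_j=\sum_{h\le j}D_h,\qquad \sigma_j^2=\mathbb ED_j^2 .$$
The $D_j$ are martingale differences, and they vanish unless $1\le j\le2n$. Each $D_j$ is a function of $\varepsilon_{j-m+1},\dots,\varepsilon_j$, and $\|D_j\|_p\le K$. Put $M=M_{2n}$ and $v=\sum_j\sigma_j^2$.

We record two properties of $M$. First, Burkholder's inequality applied to each fixed lag gives
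$$\|S_n-M\|_p\le\sum_{l\ge m}\Big\|\sum_{j\in I+l}Y_{j,l}\Big\|_p\le C\sqrt n\sum_{l\ge m}\delta_l\le C\sqrt n\,m^{-b}\le Cn^{1/2-\alpha-\alpha/p}. \tag{5}$$
Second, summing over the lags first gives $M=\sum_{k\in I}E_{[k+m,\infty)}X_k$. So by (3), for every $h$,
$$\|M-E_{\{h\}}M\|_p\le\sum_{k\le h}\delta_{h-k}\le K. \tag{6}$$

## 3. Three lemmas

**Lemma 1 (variances).** *The series $s^2$ converges absolutely, and for every interval $J\subset[1,2n]$,*
$$\Big|\sum_{j\in J}\sigma_j^2-s^2|J\cap I|\Big|\le C|J|^{1-\alpha}.$$

*Proof.* Let $\Gamma_j(u,w)=\mathbb EY_{j,u}Y_{j,w}$, so that $|\Gamma_j(u,w)|\le\delta_u\delta_w$. By (4) and orthogonality, $\mathbb EX_kX_{k'}$ is the sum of $\Gamma_{k+u}(u,w)$ over all $u,w\ge0$ with $k+u=k'+w$. Summing over $k'$ gives absolute convergence and, for every $k$, the identity $s^2=\sum_{u,w\ge0}\Gamma_{k+u}(u,w)$. Hence
$$s^2|J\cap I|=\sum_{u,w\ge0}\ \sum_{j\in(J+u)\cap(I+u)}\Gamma_j(u,w),
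\qquad
\sum_{j\in J}\sigma_j^2=\sum_{0\le u,w<m}\ \sum_{j\in J\cap(I+u)\cap(I+w)}\Gamma_j(u,w).$$

Fix $u,w$ and put $r=\max(u,w)$. The two ranges of $j$ have at most $|J|$ elements each. Their symmetric difference lies in the union of $J\triangle(J+u)$ and $(I+u)\triangle(I+w)$. It therefore has at most $4\min(r,|J|)\le4r^\alpha|J|^{1-\alpha}$ elements.

By (2), the pairs with $r<m$ contribute at most $4K^2|J|^{1-\alpha}$ to the difference. The pairs with $r\ge m$ contribute at most $2K^2m^{-b}|J|\le2K^2n^{-\alpha}|J|\le C|J|^{1-\alpha}$. ∎

Lemma 1 gives an integer $L\ge1$, depending only on $p,b,K,s$, such that
$$|v-s^2n|\le Cn^{1-\alpha},\qquad \sum_{j\in J}\sigma_j^2\ge\frac{s^2}2|J|\quad\text{for all intervals }J\subset I\text{ with }|J|\ge L. \tag{7}$$
Since $\Delta_n\le1$, it suffices to prove the theorem for $n$ larger than a constant. We assume from now on that
$$L\le m\le n/12\qquad\text{and}\qquad v\ge s^2n/2 .$$

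**Lemma 2 (one Lindeberg step).** *For each $j$ and each real $t$ there is a complex random variable $V_j$, a function of $(\varepsilon_h)_{h>j-2m}$, such that*
$$\mathbb Ee^{itM_j}-e^{-\sigma_j^2t^2/2}\,\mathbb Ee^{itM_{j-1}}=\mathbb E\big[V_je^{itM_{j-1}}\big],\qquad \mathbb E|V_j|\le C|t|^q .$$

*Proof.* The left side equals $\mathbb E[(e^{itD_j}-e^{-\sigma_j^2t^2/2})e^{itM_{j-1}}]$. By (1),
$$e^{itD_j}-e^{-\sigma_j^2t^2/2}=itD_j-\frac{t^2}2(D_j^2-\sigma_j^2)+R,$$
where $R$ is a function of $D_j$ and $\mathbb E|R|\le2K^q|t|^q$. The term $itD_j$ contributes nothing, because $D_j$ is a martingale difference.

For the quadratic term, write
$$D_j^2-\sigma_j^2=\sum_{u,w\in\Lambda_j}U_{uw},\qquad U_{uw}=Y_{j,u}Y_{j,w}-\mathbb EY_{j,u}Y_{j,w}.$$
Let $r=\max(u,w)$ and $H_r=M_{j-1}-M_{j-r-1}$. By (4), $U_{uw}$ is a centered function of $\varepsilon_{j-r},\dots,\varepsilon_j$, so it is independent of $M_{j-r-1}$. Hence $\mathbb E[U_{uw}e^{itM_{j-r-1}}]=0$, and subtracting this gives
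$$\mathbb E\big[U_{uw}e^{itM_{j-1}}\big]=\mathbb E\big[U_{uw}(1-e^{-itH_r})\,e^{itM_{j-1}}\big].$$
The required identity therefore holds with
$$V_j=R-\frac{t^2}2\sum_{u,w\in\Lambda_j}U_{uw}\big(1-e^{-itH_{\max(u,w)}}\big).$$
Since $u,w<m$, this is a function of $(\varepsilon_h)_{h>j-2m}$.

We have $\|U_{uw}\|_{q/2}\le2\delta_u\delta_w$, and $\|H_r\|_q\le C\sqrt r$ by Burkholder's inequality. By (1) and Hölder's inequality with exponents $q/2$ and $q/(q-2)$,
$$\mathbb E\big|U_{uw}(1-e^{-itH_r})\big|\le2|t|^{q-2}\|U_{uw}\|_{q/2}\|H_r\|_q^{q-2}\le C|t|^{q-2}\delta_u\delta_w\,r^\alpha .$$
Summing with (2) gives $\mathbb E|V_j|\le C|t|^q$. ∎

**Lemma 3 (damping).** *There is a constant $\tau>0$ with the following property. If $0<|t|\le\tau$, $j\ge n/4$, and $V$ is an integrable function of $(\varepsilon_h)_{h>n/4}$, then*
$$\big|\mathbb E[Ve^{itM_j}]\big|\le \mathbb E|V|\,\exp\big(-cn\min(t^2,1/m)\big).$$

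*Proof.* **Factorization.** Let $\ell\in[L,m]$ be an integer, to be chosen below. Put $\nu=\lfloor n/(12m)\rfloor\ge n/(24m)$. The $\nu$ blocks $(a,a+3m]$, for $a=0,3m,\dots,3m(\nu-1)$, are disjoint and lie in $[1,n/4]$. For each block set
$$J_a=(a+m,\,a+m+\ell],\qquad Z_a=\sum_{a+m<h\le a+3m}D_h,\qquad \rho_a=\big|E_{J_a}e^{itZ_a}\big| .$$
Since $D_h$ is a function of $\varepsilon_{h-m+1},\dots,\varepsilon_h$, two facts follow:

* $Z_a$, and hence $\rho_a$, depends only on the innovations in its own block.
* Every $D_h$ that involves an innovation indexed by $J_a$ is a term of $Z_a$.

In particular, neither $V$ nor $M_j-\sum_aZ_a$ involves the innovations indexed by $\bigcup_aJ_a$. We integrate these out first, and then use the independence of $V$ and the $\rho_a$:
$$\big|\mathbb E[Ve^{itM_j}]\big|\le\mathbb E\Big[|V|\prod_a\rho_a\Big]=\mathbb E|V|\prod_a\mathbb E\rho_a. \tag{8}$$

**One block.** Fix $a$ and drop it from the notation. By the second fact above,
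$$W:=Z-E_JZ=M-E_JM,$$
and $\rho=|E_Je^{itW}|$. For $h\in J$ we have $P_hE_J=0$, so $P_hW=D_h$. Bessel's inequality and (7) give
$$\mathbb EW^2\ge\sum_{h\in J}\sigma_h^2\ge s^2\ell/2 .$$
On the other hand, revealing the innovations in $J$ one at a time gives
$$W=\sum_{h\in J}E_{J\cap(h,\infty)}\big(M-E_{\{h\}}M\big).$$
This is a sum of $\ell$ martingale differences, each of $L^p$ norm at most $K$ by (6). Hence $\|W\|_q\le C\sqrt\ell$.

Let $W'$ be $W$ with the innovations in $J$ replaced by independent copies. Given the other innovations, $W$ and $W'$ are independent, identically distributed and centered. By (1),
$$(\mathbb E\rho)^2\le\mathbb E\rho^2=\mathbb E\cos\big(t(W-W')\big)\le1-t^2\,\mathbb EW^2+|t|^q\,\mathbb E|W-W'|^q\le1-\frac{s^2}2\ell t^2+C_1(\ell t^2)^{1+\alpha},$$
where the constant $C_1$ does not depend on $\ell$.

**Choice of $\ell$.** Fix $\kappa\in(0,1]$ with $C_1\kappa^\alpha\le s^2/4$, and put
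$$\tau=\sqrt{\kappa/L},\qquad \ell=\min\big(m,\lfloor\kappa/t^2\rfloor\big).$$
For $0<|t|\le\tau$ we then have $L\le\ell\le m$ and $\frac\kappa2\min(mt^2,1)\le\ell t^2\le\kappa$. Therefore
$$\mathbb E\rho\le\exp(-s^2\ell t^2/8)\le\exp\big(-c\min(mt^2,1)\big).$$
Insert this in (8), where there are at least $n/(24m)$ factors. ∎

## 4. Proof of the theorem

Let $0<|t|\le\tau$. Since $M_0=0$, Lemma 2 and telescoping give
$$\mathbb Ee^{itM}-e^{-vt^2/2}=\sum_{j=1}^{2n}\exp\Big(-\frac{t^2}2\sum_{h>j}\sigma_h^2\Big)\,\mathbb E\big[V_je^{itM_{j-1}}\big].$$
If $j\le n/2$, the exponential factor is at most $e^{-s^2nt^2/8}$, by (7) with $J=(j,n]$. If $j>n/2$, then $j-2m>n/4$, so Lemma 3 applies to the expectation. In both cases $\mathbb E|V_j|\le C|t|^q$. Hence
$$\big|\mathbb Ee^{itM}-e^{-vt^2/2}\big|\le Cn|t|^q\big(e^{-cnt^2}+e^{-cn/m}\big).$$

Since $n/m\ge n^{1-\gamma}/2$ and $v\ge s^2n/2$, Esseen's inequality yields
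$$\sup_x\big|\mathbb P(M\le x)-\Phi(x/\sqrt v)\big|\le C\big(n^{1-q/2}+ne^{-cn/m}+n^{-1/2}\big)\le Cn^{-\alpha}. \tag{9}$$
The derivative of $\Phi(x/\sqrt v)$ with respect to $\log v$ is at most $1$ in absolute value, and $|\log(v/(s^2n))|\le Cn^{-\alpha}$ by (7). So (9) also holds with $s^2n$ in place of $v$.

Finally, put $\lambda=n^{1/2-\alpha}$. By (5) and Markov's inequality,
$$\eta:=\mathbb P(|S_n-M|>\lambda)\le\big(Cn^{-\alpha/p}\big)^p\le Cn^{-\alpha}.$$
For every $x$,
$$\mathbb P(M\le x-\lambda)-\eta\le\mathbb P(S_n\le x)\le\mathbb P(M\le x+\lambda)+\eta .$$
Since $\Phi$ is $1$-Lipschitz, we conclude that
$$\Delta_n\le Cn^{-\alpha}+\frac{\lambda}{s\sqrt n}+\eta\le Cn^{-\alpha}.\qquad∎$$

## 5. Remark on the exponent

The theorem fails for every $b<\alpha$, so the threshold $\alpha(1+1/p)$ is within a factor $1+1/p$ of the best possible. This follows from the example behind [10, Theorem 2.4].

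Take $\max(b,0)<\beta<\alpha$, standard normal innovations, and
$$X_k=\sum_{l\ge0}(1+l)^{-1-\beta}\varepsilon_{k-l}.$$
Then $\delta_l$ is a constant multiple of $(1+l)^{-1-\beta}$, so $K<\infty$. Also $\mathbb EX_0X_h\ge(1+h)^{-1-\beta}$ for $h\ge0$. Hence $s^2>0$ and, for some $c_\beta>0$,
$$s^2-\frac{\mathbb ES_n^2}n=\frac2n\sum_{h\ge1}\min(h,n)\,\mathbb EX_0X_h\ge c_\beta n^{-\beta}.$$
Since $S_n$ is Gaussian, $\Delta_n$ is at least a positive multiple of $n^{-\beta}$.
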